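\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ob}{\overline{\Omega}}
\numberwithin{equation}{section}

\title{Monotone operator approach to generated Jacobian equations---Non-uniqueness of near-field reflectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For positive integrable densities, the second boundary value problem for a generated Jacobian equation has a weak solution with a prescribed value at a prescribed point. We show that this solution need not be unique. For the near-field reflector in $\R^3$ with a point source and a flat circular target, we construct a two-parameter family of solutions whose members agree on open sets and cross each other. The source intensity is bounded below and lies in every $L^p$, $p<\infty$. In a second example the source density is bounded above and below, and a continuum of solutions meet along a segment. Thus Rankin's theorem that distinct $C^{1,1}$ solutions cannot intersect does not extend to weak solutions.
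\end{abstract}

\section{Introduction}

Let $\Omega$ be a relatively compact Lipschitz domain in an $n$-dimensional Riemannian manifold $M$, and let $\Omega^*\subset\R^n$ be a bounded domain. Given densities $f$ on $\Omega$ and $f^*$ on $\Omega^*$ of equal mass, the second boundary value problem for a generated Jacobian equation reads
\begin{equation}\label{GJE}\tag{GJE}
f^*(Y_u)\,|\det DY_u|=f\quad\text{in }\Omega,\qquad Y_u(\Omega)=\Omega^*.
\end{equation}
Here $y=Y_u(x)$ is found from a generating function $G$ by solving $G(x,y,z)=u(x)$, $G_x(x,y,z)=d_xu$ for $(y,z)$. The model case is the near-field reflector problem. Light leaves the origin of $\R^3$ with intensity $f$, and one seeks a mirror that produces the illumination $f^*$ on a screen at finite distance. Weak solutions were constructed by Kochengin and Oliker \cite{KO} and, for integrable intensities, by Karakhanyan and Wang \cite{KW}. The general framework is due to Trudinger \cite{T}; see \cite{GK} for the regularity of weak solutions and \cite{Gu} for a survey.

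\vspace{1em}
The existence theory leaves one parameter free, usually the value $u(x_0)$ at a chosen point. It is natural to ask whether this value determines the solution. In optimal transport, where $G=z-c(x,y)$, it does whenever $f>0$ almost everywhere, since potentials are then unique up to a constant. The far-field reflector is likewise unique up to dilation \cite{W}. For general $G$, Rankin \cite{R1} proved that two $C^{1,1}$ solutions which meet in $\Omega$ coincide, and he used this to obtain global regularity \cite{R3}. Awanou and Tsogtgerel \cite{AT} lowered the regularity needed in one step of his proof. In \cite[Chapter 5]{R2}, Rankin asks whether the uniqueness theorem holds for less regular solutions. We show that it fails in the class where existence is known, already for the reflector.

\vspace{1em}
Our construction has a parallel in the work of Jin, Yan and Zhao \cite{JYZ} on the Hamilton-Jacobi equation $h(x,d_xu)+\lambda(x)u=c$. They replace the missing comparison principle by two order-preserving semigroups, built from mutually inverse action functions. Solutions arise as monotone limits and are told apart by a strict subsolution, and the source of multiplicity is the change of sign of $\lambda$. Here $G$ and its inverse act as the action functions. The role of $\lambda$ is played by the logarithm of the ratio of the values of $G_z$ on two sides of a crease of the solution. When this quantity changes sign along the crease, we can build a strict subsolution and a strict supersolution which agree on a closed set. All solutions between them are pinned on that set.

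\vspace{1em}
Throughout, $G\in C^\infty(M\times\R^n\times\R)$ satisfies:
\begin{enumerate}
\item[(G1)] (Monotonicity) $G_z>0$, and $G(x,y,\cdot)$ maps $\R$ onto $\R$;
\item[(G2)] (Twist) for each $x$, the map $(y,z)\mapsto(G_x,G)(x,y,z)$ is injective.
\end{enumerate}
The sign of $z$ is opposite to that in \cite{T}. A \emph{weak solution} of \eqref{GJE} is a function
\[
u(x)=\max_{y\in\overline{\Omega^*}}G(x,y,v(y)),\qquad x\in\Ob,
\]
with $v$ continuous, such that $Y_u$ pushes $f\,dx$ forward to $f^*dy$.

For the reflector, $M=\{x\in\mathbb S^2:x_3>0\}$, the screen is the plane $\Pi=\{y_3=-1\}\cong\R^2$, and
\begin{equation}\label{refl}
G(x,y,z)=\log\Big(\sqrt{\kappa^2|y|^2+2\kappa}-\kappa\,x\cdot y\Big),\qquad \kappa=e^z.
\end{equation}
The radial graph of $e^{-G(\cdot,y,z)}$ lies on an ellipsoid of revolution with foci $0$ and $y$. The mirror is the radial graph of $e^{-u}$, which is part of the boundary of an intersection of such ellipsoids. Our result is the following.

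\begin{theorem}\label{main}
Distinct weak solutions of \eqref{GJE} can intersect in $\Omega$. More precisely:
\begin{enumerate}
\item Let $G$ be given by \eqref{refl}. There are a spherical cap $\Omega$, a Jordan domain $\Lambda$ with $\overline\Lambda\subset\Omega$, a disc $\Omega^*\subset\Pi$, and intensities
\[
1\leqslant f\in\bigcap_{p<\infty}L^p(\Omega),\qquad 0<f^*\in L^1(\Omega^*),
\]
for which \eqref{GJE} has pairwise distinct weak solutions $u_{s,t}$, $(s,t)\in[0,1]^2$, with the following property. On $\overline\Lambda$ the function $u_{s,t}$ does not depend on $t$, and on $\Ob\setminus\Lambda$ it does not depend on $s$.
\item There are a generating function that is affine in $x$, a box $\Omega\subset\R^3$, a Lipschitz domain $\Omega^*\subset\R^3$, and densities
\[
1\leqslant f\in L^\infty(\Omega),\qquad 0<f^*\in L^1(\Omega^*),
\]
for which \eqref{GJE} has a continuum of weak solutions that all vanish on the axis of the box.
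\end{enumerate}
\end{theorem}

In part 1, whichever direction $x_0\in\Ob$ is chosen, a continuum of reflectors with the same illumination pass through one point in that direction. Section 2 sets up the general construction and proves part 1. Section 3 treats the example of part 2 and ends with remarks on the scope of the theorem.

\section{Proof of the main result}

We first produce solutions as monotone limits. We then give a criterion for a family of solutions to be pinned on a closed set, and verify it for the reflector. We write $Y=\overline{\Omega^*}$ and $\mu=f\,dx$, and $|E|$ is the volume of $E$. We call $y$ the \emph{label} of the function $G(\cdot,y,z)$.

\subsection{Solution operators and monotone limits}

The material of this subsection is standard; compare \cite{T,NS}. We include the proofs because we allow $f$ to vanish and need a particular normalization. Let $H(x,y,\cdot)$ be the inverse of $G(x,y,\cdot)$. The forward and backward operators are
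\[
T^+v(x)=\max_{y\in Y}G(x,y,v(y)),\qquad T^-u(y)=\min_{x\in\Ob}H(x,y,u(x)).
\]
Both preserve order, and $T^+v\leqslant u$ if and only if $v\leqslant T^-u$. The function $G(\cdot,y,T^-u(y))$ lies below $u$ and touches it. If $u$ is a maximum of functions with labels in $Y$, then $u=T^+T^-u$.

If $u=T^+v$ is differentiable at $x\in\Omega$, then by (G2) the maximizer $y$ is unique and equals $Y_u(x)$. Also by (G2), two functions with different labels agree only on a null set.

Fix $y_o\in Y$ and a compact interval $J$. Let $\mathcal P$ be the set of pairs $(u,v)$ with $u=T^+v$, $v=T^-u$ and $v(y_o)\in J$. For a measure $\nu$ on $Y$ of mass $\mu(\Omega)>0$, put
\[
\mathcal S(\nu)=\{(u,v)\in\mathcal P:\ (Y_u)_\#\mu=\nu\}.
\]

\begin{lemma}\label{compact}
The set $\mathcal P$ is equi-Lipschitz and compact for uniform convergence. If $\nu_k\to\nu$ weakly, then every limit of pairs $(u_k,v_k)\in\mathcal S(\nu_k)$ belongs to $\mathcal S(\nu)$.
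\end{lemma}

\begin{proof}
For $(u,v)\in\mathcal P$ we have $u\geqslant G(\cdot,y_o,v(y_o))$, with equality at some point $x_*$. The inequality bounds $v=T^-u$ from below, and $v\leqslant H(x_*,\cdot,u(x_*))$ bounds it from above. The formulas for $T^\pm$ now give uniform Lipschitz bounds, and compactness follows.

Suppose $(u_k,v_k)\to(u,v)$, and let $u$ and all $u_k$ be differentiable at $x$. Every limit point of $Y_{u_k}(x)$ is a maximizer for $T^+v(x)$. Hence $Y_{u_k}\to Y_u$ almost everywhere, which gives the second assertion.
\end{proof}

\begin{lemma}\label{exist}
For every $\nu$ and every $t\in J$, there is $(u,v)\in\mathcal S(\nu)$ with $v(y_o)=t$.
\end{lemma}

\begin{proof}
By Lemma \ref{compact} we may assume that $\nu$ has finite support and charges $y_o$. We use the monotone scheme of \cite{OP,AG}. For a function $v$ on the support, the cell of $y$ is the set where $G(\cdot,y,v(y))$ is maximal. Its $\mu$-measure is continuous in $v$. Call $v$ a subsolution if $v(y_o)=t$ and the cell of each $y\neq y_o$ has measure at most $\nu(\{y\})$. Sufficiently negative values at the points $y\ne y_o$ give a subsolution.

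Visit these points cyclically, each time raising $v(y)$ until the cell of $y$ has measure $\nu(\{y\})$. The other cells shrink, so we obtain an increasing sequence of subsolutions. It is bounded because the cell of $y_o$ is never empty. In the limit every cell has the prescribed measure. Let $u$ be the maximum of the resulting functions. Then $(u,T^-u)$ is the required pair.
\end{proof}

\subsection{Strict subsolutions and pinned solutions}

Let $\A$ be a countably infinite set with a distinguished element $o$, the root. We write $a\to\infty$ when $a$ leaves every finite set. For $a\in\A$, let $y_a\in\Omega^*$ be distinct points, none of which is an accumulation point of the others. Let $(z_a)$ be a bounded family of real numbers, and let $\omega_a>0$ tend to $0$. Set
\[
g_a=G(\cdot,y_a,z_a),\qquad \hat g_a=G(\cdot,y_a,z_a+\omega_a),
\]
\[
w=\sup_a g_a,\qquad w_\infty=\limsup_{a\to\infty}g_a,\qquad K=\{x\in\Ob:\ w(x)=w_\infty(x)\}.
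\]
The functions $w\geqslant w_\infty$ are continuous. Let $C_a\subset\Ob$ be the set where $g_a$ is maximal among the $g_b$, and define $\hat C_a$ in the same way from the $\hat g_b$. Each of these two families of cells covers $\Ob\setminus K$, with null overlaps.

\begin{definition}\label{config}
These data form a pinning configuration if the following conditions hold.
\begin{enumerate}
\item[(C1)] $\hat g_a<w_\infty$ on $K$ for every $a$.
\item[(C2)] There is a map $a\mapsto a^+$ from $\A\setminus\{o\}$ to $\A$, all of whose orbits reach $o$, such that each set $A_a:=\hat C_a\cap C_{a^+}$ has positive volume.
\item[(C3)] There are numbers $F_a>0$ with $|C_a\setminus\hat C_a|\leqslant F_a$ and $\sum_{a\neq o}\Phi_a<\infty$. Here $\Phi_a$ is twice the sum of $F_b$ over all $b$ whose orbit contains $a$, including $b=a$.
\end{enumerate}
The density of the configuration is
\begin{equation}\label{density}
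f=\mathbf 1_{\Omega\setminus K}+\sum_{a\neq o}\frac{\Phi_a}{|A_a|}\,\mathbf 1_{A_a}.
\end{equation}
\end{definition}

By (C1), no cell meets $K$. With this density, every $a\neq o$ satisfies
\begin{equation}\label{gain}
\gamma_a:=\mu(\hat C_a)-\mu(C_a)=|\hat C_a|-|C_a|+\Phi_a-\sum_{b^+=a}\Phi_b\geqslant F_a>0.
\end{equation}
Put $m_a=\frac12\big(\mu(C_a)+\mu(\hat C_a)\big)$. These numbers are positive and sum to $\mu(\Omega)$. By \eqref{gain}, away from the root, $(z_a)$ is a strict subsolution and $(z_a+\omega_a)$ is a strict supersolution for the target $\sum m_a\delta_{y_a}$. Strictness will let us spread this target over an open set.

We say that $y$ is \emph{tangent at} $x\in\Ob$ if, for some $z$,
\[
G(x,y,z)=w_\infty(x),\qquad G(x',y,z)\leqslant w_\infty(x')+o(\operatorname{dist}(x,x'))\quad\text{as }\Ob\ni x'\to x.
\]

\begin{proposition}\label{pin}
Consider a pinning configuration with density $f$. Let $U\subset\Omega^*$ be a nonempty open set, no point of which is tangent at a point of $K$. Then there is $0\leqslant f^*\in L^1(\Omega^*)$, positive on $U$, with the following property. For each $t\in J:=[z_o,z_o+\omega_o]$, problem \eqref{GJE} has a weak solution $u$ such that
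\[
T^-u(y_o)=t,\qquad u\geqslant w\ \text{ on }\Ob,\qquad u=w_\infty\ \text{ on }K.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: margins.} Choose $\delta_a>0$ tending to $0$ such that $\hat g_a+\delta_a<w_\infty$ on $K$. The compact sets $E_a=\{\hat g_a+\delta_a\geqslant w\}$ are disjoint from $K$. As $a\to\infty$ they accumulate only on $K$, since $w_\infty\geqslant w$ at any accumulation point. Hence each $E_a$ meets only finitely many $E_b$.

For $\varepsilon\in\prod_b[0,\delta_b]$, let $C_a(\varepsilon)$ and $\hat C_a(\varepsilon)$ be the cells of the families $(g_b+\varepsilon_b)$ and $(\hat g_b+\varepsilon_b)$. They lie in $E_a$, and they depend only on those $\varepsilon_b$ for which $E_b$ meets $E_a$. Their measures are continuous at $\varepsilon=0$. Keeping the sets $E_a$ fixed, we decrease the $\delta_b$ so that
\begin{equation}\label{margin}
|\mu(C_a(\varepsilon))-\mu(C_a)|\leqslant\frac{\gamma_a}{8},\qquad
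|\mu(\hat C_a(\varepsilon))-\mu(\hat C_a)|\leqslant\frac{\gamma_a}{8}
\end{equation}
for all $a\neq o$ and all such $\varepsilon$. This imposes only finitely many conditions on each $\delta_b$.

The function $\hat w=\sup_a(\hat g_a+\delta_a)$ equals $w_\infty$ on $K$. We claim that, for $x\in K$,
\begin{equation}\label{first}
\hat w(x')\leqslant w_\infty(x')+o(\operatorname{dist}(x,x')).
\end{equation}
Take a sequence $x'\to x$ with $\hat w(x')>w_\infty(x')$. The supremum defining $\hat w(x')$ is attained at an index $a$ with $x'\in E_a$, so $a\to\infty$. Along a subsequence, $\hat g_a$ converges in $C^1$ to a function $g\leqslant w_\infty$ with $g(x)=w_\infty(x)$. Then
\[
\hat w(x')\leqslant w_\infty(x)+\hat g_a(x')-\hat g_a(x)=g(x')+o(\operatorname{dist}(x,x')),
\]
which proves \eqref{first}.

\medskip
\emph{Step 2: the targets.} By Lemma \ref{compact}, there are disjoint closed balls $B_a\subset\Omega^*$ centered at $y_a$ such that
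\begin{equation}\label{blob}
|G(x,y,v(y))-G(x,y_a,v(y_a))|\leqslant\delta_a\qquad\text{for }x\in\Ob,\ y\in B_a,\ (u,v)\in\mathcal P.
\end{equation}
Write $U$ as a union of closed balls $D_1,D_2,\dots$ of positive radius. With $\lambda_B$ denoting the uniform probability measure on $B$, put
\[
\nu_k=\sum_a m_a\lambda_{B_a}+\sum_{l=1}^k\eta_l(\lambda_{D_l}-\lambda_{B_o}),\qquad k\geqslant0.
\]
We shall choose numbers $0<\eta_l<2^{-l-1}m_o$ and compact neighborhoods $N_l$ of $K$ in $\Ob$ by induction, so that
\begin{gather}
\eta_l\leqslant2^{-l}\gamma_a/8\quad\text{whenever }a\neq o\text{ and }E_a\not\subset N_l,\label{small}\\
G(x,y,v(y))<w_\infty(x)\quad\text{for }(x,y)\in N_l\times D_l,\ l\leqslant k,\ (u,v)\in\mathcal S(\nu_k).\label{induct}
\end{gather}
For $k=0$ there is nothing to choose. Assume that the choices have been made up to $k$, and let $(u,v)\in\mathcal S(\nu_k)$.

\medskip
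\emph{Step 3: comparison.} We show that
\begin{equation}\label{trap}
z_a\leqslant v(y_a)\leqslant z_a+\omega_a\qquad\text{for all }a.
\end{equation}
Let $I=\{a:v(y_a)>z_a+\omega_a\}$, so that $o\notin I$. Take $\varepsilon_b=0$ for $b\in I$ and $\varepsilon_b=\delta_b$ otherwise, and let $S=\bigcup_{a\in I}\hat C_a(\varepsilon)$. On $S$ we have $u>w$, and $u>\hat g_b+\delta_b$ for all $b\notin I$. By \eqref{blob}, $Y_u(S)$ misses $B_b$ for $b\notin I$. By \eqref{induct}, it misses $D_l$, $l\leqslant k$, unless $E_a\not\subset N_l$ for some $a\in I$. Therefore \eqref{margin} and \eqref{small} give
\[
\sum_{a\in I}\Big(m_a+\frac{3\gamma_a}{8}\Big)\leqslant\mu(S)\leqslant\sum_{a\in I}\Big(m_a+\frac{\gamma_a}{8}\Big),
\]
and $I$ is empty.

Next let $I=\{a:v(y_a)<z_a\}$, and take $\varepsilon_b=\delta_b$ for $b\in I$ and $\varepsilon_b=0$ otherwise. If $x\notin K$ and $Y_u(x)\in B_a$ with $a\in I$, then $g_a(x)+\delta_a>u(x)\geqslant g_b(x)$ for all $b\notin I$. Thus $x\in\bigcup_{a\in I}C_a(\varepsilon)$. Since $\mu(K)=0$, we get $\sum_Im_a\leqslant\sum_I(m_a-3\gamma_a/8)$. Again $I$ is empty, and \eqref{trap} follows.

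\medskip
\emph{Step 4: the induction.} Let
\[
\tilde u=\max_{y\in\operatorname{supp}\nu_k}G(\cdot,y,v(y))\leqslant u.
\]
Then $\tilde u=u$ on the support of $\mu$, which contains $\Ob\setminus K$. Also $T^-\tilde u=v$ on $\operatorname{supp}\nu_k$, so $(\tilde u,T^-\tilde u)\in\mathcal S(\nu_k)$. By \eqref{blob}, \eqref{induct} and \eqref{trap},
\begin{equation}\label{squeeze}
\tilde u\geqslant w\ \text{ on }\Ob,\qquad \tilde u\leqslant\hat w\ \text{ near }K.
\end{equation}
In particular $\tilde u=w_\infty$ on $K$.

Let $y\in U$. The function $G(\cdot,y,T^-\tilde u(y))$ cannot touch $\tilde u$ on $K$, for otherwise \eqref{first} would make $y$ tangent there. It therefore touches $\tilde u$ at a point where $\tilde u=u$, which gives $T^-\tilde u(y)=v(y)$. We conclude that $G(x,y,v(y))<w_\infty(x)$ on $K\times U$.

As $\mathcal S(\nu_k)$ is compact, there is a compact neighborhood $N_{k+1}$ of $K$ such that this inequality holds on $N_{k+1}\times D_{k+1}$ for all pairs in $\mathcal S(\nu_k)$. Only finitely many $E_a$ are not contained in $N_{k+1}$. So for small $\eta_{k+1}$ we have \eqref{small}, and Lemma \ref{compact} gives \eqref{induct} with $k+1$ in place of $k$. This completes the induction.

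The measures $\nu_k$ converge to a measure $f^*dy$ with $f^*>0$ on $U$. Given $t\in J$, take $(u_k,v_k)\in\mathcal S(\nu_k)$ with $v_k(y_o)=t$ from Lemma \ref{exist}. By Lemma \ref{compact} and \eqref{squeeze}, any limit point of the functions $\tilde u_k$ has the required properties.
\end{proof}

\subsection{Reflectors via pinned solutions}

Let $G$ be given by \eqref{refl}. It is convenient to replace each function $G(\cdot,y,z)$ by $\ell=e^{G}+x_3$, which changes neither cells nor tangency. Then $\ell$ is affine:
\[
\ell(x)=\alpha+\mathbf c\cdot x,\qquad \alpha=\sqrt{\kappa^2|y|^2+2\kappa},\qquad \mathbf c=(0,0,1)-\kappa y.
\]
The affine functions that arise in this way are exactly those with
\begin{equation}\label{adm}
\alpha>0,\qquad \mathbf c_3>1,\qquad \langle\ell,\ell\rangle:=|\mathbf c|^2-\alpha^2=1,
\end{equation}
and $\kappa=\mathbf c_3-1$. We call them admissible, and we use $\langle\cdot,\cdot\rangle$ also for the associated bilinear form. Differentiation gives
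\begin{equation}\label{beta}
\partial_z\ell=\ell-x_3-\kappa/\alpha.
\end{equation}
Since $\alpha-\kappa/\alpha>\kappa|y|$ and $x\cdot y<|y|$, condition (G1) holds. A point of an ellipsoid and the tangent plane there determine the reflected ray. This ray starts above $\Pi$ and meets it only at $y$, so (G2) holds too.

Fix an orthonormal frame $\mathbf e,\mathbf e',\mathbf n$ with $\mathbf n_3>0.9$, $\mathbf e_3\neq0$ and $\mathbf e'_3\neq0$. Write $X=x\cdot\mathbf e$ and $Z=x\cdot\mathbf n$. Fix $0<Z_1<Z_0<1$ with $1-Z_1^2<10^{-4}$, and let $\Omega=\{Z>Z_1\}$. For small $|s|$, the functions
\begin{equation}\label{family}
\begin{split}
\ell^s_\pm&=3+3Z+s(Z-Z_0)-\tfrac12s^2\pm d(s)X,\\
d(s)&=\sqrt{1+(3-sZ_0-\tfrac12s^2)^2-(3+s)^2},
\end{split}
\end{equation}
are admissible. Let $y_\pm$ be the labels of $\ell^0_\pm$, and let $\Omega^*\subset\Pi$ be any open disc containing both.

With $b=3(1+Z_0)$, we have $d(0)=1$, $d'(0)=-b$ and $|d''(0)|=4-Z_0^2+b^2<40$. Since $|X|<10^{-2}$ on $\Ob$, it follows that $\partial_s^2\ell^s_\pm\leqslant-\frac12$ there for small $|s|$. Hence
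\begin{equation}\label{below}
\ell^s_\pm\leqslant\ell_\infty+s\phi-\tfrac14s^2,\qquad\text{where}\quad \ell_\infty=3+3Z+|X|,\quad\phi=Z-Z_0-b|X|.
\end{equation}
We take $\Lambda=\{\phi>0\}$. This is a lens bounded by two circular arcs. Its corners $p^1,p^2$ are the two points with $X=0$ and $Z=Z_0$.

Let $\beta_\pm>0$ be the functions \eqref{beta} for $\ell_\pm^0$. At the corners,
\[
\beta_\pm=3+3Z_0-x_3-\tfrac13(3\mathbf n_3-1\pm\mathbf e_3).
\]
The corners have different heights $x_3$, because $\mathbf e_3'\neq0$. Since also $\mathbf e_3\neq0$, the ratios $r_i=\beta_+(p^i)/\beta_-(p^i)$ are different. Say $r_1>r_2$. Then $\log\big(\beta_+/(\sqrt{r_1r_2}\,\beta_-)\big)$ is positive at $p^1$ and negative at $p^2$. This is the change of sign mentioned in the introduction.

Fix $q$ with $\sqrt{r_2/r_1}<q<1$, and a sign $\sigma=\pm1$. For a large integer $N$, let $\A=\{k\in\mathbb N:k\geqslant N\}$, $o=N$ and $k^+=k-1$. Put $s_k=\sigma k^{-2}$ and
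\[
(\ell_k,\omega_k)=
\begin{cases}
(\ell_+^{s_k},\ q^k),& k\text{ even},\\
(\ell_-^{s_k},\ \sqrt{r_1r_2}\,q^k),& k\text{ odd}.
\end{cases}
\]
Let $(y_k,z_k)$ be the parameters of $\ell_k$, and let $\hat\ell_k$ have parameters $(y_k,z_k+\omega_k)$.

\begin{lemma}\label{spiral}
For large $N$, these data form a pinning configuration with $K=\{\sigma\phi\leqslant0\}$. Its density lies in $L^p$ for all $p<\infty$.
\end{lemma}

\begin{proof}
The constants $c,C>0$ below do not depend on $N$ or on the indices. We have $0<\hat\ell_k-\ell_k\leqslant Cq^k$, and $w_\infty$ corresponds to $\ell_\infty$. If $\sigma\phi(x)>0$, then $\ell_k(x)>\ell_\infty(x)$ for large $k$ of the appropriate parity. If $\sigma\phi(x)\leqslant0$, then \eqref{below} gives
\[
\hat\ell_k(x)\leqslant\ell_\infty(x)-k^{-4}/4+Cq^k<\ell_\infty(x).
\]
This identifies $K$ and proves (C1).

On the crease $X=0$,
\begin{equation}\label{crease}
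\ell_j=3+3Z+\tfrac12(Z-Z_0)^2-\tfrac12(Z-Z_0-s_j)^2.
\end{equation}
So the difference of any two of the $\ell_j$ changes sign, and so does $\ell_j-\ell^0_\pm$. Functions with the same label are ordered. Hence the $y_j$ differ from each other and from their accumulation points $y_\pm$.

\medskip
\emph{Lower bound for $|A_k|$.} Let $k>N$. Let $p_k$ be the point of the crease with $Z-Z_0=(s_k+s_{k-1})/2$, taken near $p^1$ for even $k$ and near $p^2$ for odd $k$. By \eqref{crease}, at $p_k$ we have
\[
\ell_k=\ell_{k-1}\geqslant\ell_j+c\min(j,k)^{-6}\qquad\text{for }j\neq k-1,k.
\]
Therefore, on a ball of radius $ck^{-6}$ about $p_k$, only the indices $k-1$ and $k$ can be maximal, in either family. On this ball, as $N\to\infty$,
\[
\frac{\hat\ell_k-\ell_k}{\hat\ell_{k-1}-\ell_{k-1}}=q\sqrt{r_1/r_2}+o(1)
\]
for both parities, and $q\sqrt{r_1/r_2}>1$. So $A_k$ contains the part of the ball where $0<\ell_{k-1}-\ell_k<cq^k$. The function $\ell_{k-1}-\ell_k$ vanishes at $p_k$ and is $C^1$-close to $\pm2X$. It follows that
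\begin{equation}\label{Ak}
|A_k|\geqslant ck^{-6}q^k,
\end{equation}
which proves (C2).

\medskip
\emph{Upper bound for $|C_k\setminus\hat C_k|$.} If $x\in C_k\setminus\hat C_k$, then some $j\neq k$ satisfies
\begin{equation}\label{close}
0\leqslant\ell_k(x)-\ell_j(x)\leqslant Cq^j.
\end{equation}
We claim that $j\geqslant k-3$. Suppose that $j\leqslant k-4$. Let $\psi(s)=\ell^s_\pm(x)$, with the sign belonging to $k$. The family with the sign belonging to $j$ takes the values $\psi(s)+\theta d(s)$ at $x$, where $\theta\in\{0,\pm2X\}$.

Since $\psi(s_k)\geqslant\psi(s_{k\pm2})$, the concave function $\psi$ has its maximum between $s_{k+2}$ and $s_{k-2}$. In particular $|\psi(s_j)-\psi(s_k)|\leqslant Cj^{-4}$, and \eqref{close} gives $|\theta|\leqslant Cj^{-4}$. Moreover, $s_{j+2}$ lies between the maximum point and $s_j$. Hence
\[
\ell_j(x)-\ell_k(x)\leqslant\ell_j(x)-\ell_{j+2}(x)\leqslant-\tfrac14(s_j-s_{j+2})^2+Cj^{-7}\leqslant-cj^{-6}.
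\]
For large $N$ this contradicts \eqref{close}, and the claim follows.

Use $(X,x\cdot\mathbf e')$ as coordinates on the cap. We have $|\partial_XZ|\leqslant1$ and $|d'|\geqslant3$. Thus $|\partial_X(\ell_k-\ell_j)|$ is at least $|s_k-s_j|\geqslant ck^{-3}$ if $j$ and $k$ have the same parity, and at least $1$ otherwise. The set \eqref{close} therefore has area at most $Ck^3q^j$. Summing over $j\geqslant k-3$, we may take $F_k=Ck^3q^k$. Then $\Phi_k\leqslant Ck^3q^k$, which proves (C3).

Finally, \eqref{Ak} gives $\Phi_k/|A_k|\leqslant Ck^9$. The sets $A_k$ have null overlaps, and $\sum_k\Phi_k(Ck^9)^{p-1}<\infty$. So the density lies in $L^p$.
\end{proof}

To fill the whole disc $\Omega^*$, we need to know the tangent labels.

\begin{lemma}\label{tangent}
Each $y\in\Pi\setminus\{y_+,y_-\}$ is tangent at exactly one point $x(y)\in\Ob$. The map $y\mapsto x(y)$ is continuous, and $\{y:x(y)\in\partial\Lambda\}$ is a null set.
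\end{lemma}

\begin{proof}
Let an admissible $\ell$ realize tangency at $x$. Put $\chi=Z-Z_1$ and $\pi_x(x')=1-x\cdot x'$. The first-order condition says that $\ell$ has the same value and spherical gradient at $x$ as $\bar\ell-\eta\chi$, where
\[
\bar\ell=3+3Z+\tau X,\quad|\tau|\leqslant1,\quad\bar\ell(x)=\ell_\infty(x),\qquad\eta\geqslant0,\quad\eta\chi(x)=0.
\]
An affine function that vanishes to first order on $\mathbb S^2$ at $x$ is a multiple of $\pi_x$. So $\bar\ell=\ell+\eta\chi+\vartheta\pi_x$ for some $\vartheta\in\R$. For every affine $g$ we have $\langle\pi_x,g\rangle=-g(x)$, and therefore
\begin{equation}\label{lorentz}
\tau^2=\langle\bar\ell,\bar\ell\rangle=1+2\eta\langle\ell,\chi\rangle+\eta^2(1-Z_1^2)-2\vartheta\,\ell_\infty(x).
\end{equation}
By \eqref{adm}, the horizontal part of $\mathbf c$ has length less than $\alpha$. The horizontal part of $\mathbf n$ has length less than $Z_1$. Hence $\langle\ell,\chi\rangle=\mathbf c\cdot\mathbf n+\alpha Z_1>0$.

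It now follows from \eqref{lorentz} that $\vartheta>0$, unless $\ell=\ell^0_\pm$. When $\vartheta>0$, we have $\ell<\ell_\infty$ on $\Ob\setminus\{x\}$. For each label, exactly one function lies below $\ell_\infty$ and touches it. This gives the existence and uniqueness of $x(y)$, and continuity follows by compactness.

If $x(y)\in\partial\Lambda$, then $\eta=0$ and $|\tau|<1$, so $x(y)$ is a corner. At a corner, \eqref{lorentz} determines $\ell$ smoothly from $\tau$. These labels therefore lie on two smooth curves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
For $\sigma=\pm1$, let $f_\sigma$ be the density from Lemma \ref{spiral}, and put
\[
U_\sigma=\{y\in\Omega^*\setminus\{y_+,y_-\}:\ \sigma\phi(x(y))>0\}.
\]
By Lemma \ref{tangent}, these sets are open and cover almost all of $\Omega^*$. They are nonempty: a support of $\ell_\infty$ with label $y_k$ lies below $\ell_k$, so it cannot touch on $K$, and $y_k\in U_\sigma$.

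Proposition \ref{pin} gives a density $f^*_\sigma$ and, after rescaling $J$, distinct weak solutions $u^\sigma_t$, $t\in[0,1]$, for the data $(f_\sigma,f^*_\sigma)$. All of them are at least $w_\infty$, which does not depend on $\sigma$. Moreover, $u_t^+=w_\infty$ on $\Ob\setminus\Lambda$ and $u_t^-=w_\infty$ on $\overline\Lambda$. Set
\[
f=f_++f_-,\qquad f^*=f^*_++f^*_-,\qquad u_{s,t}=\max\{u_s^+,u_t^-\}.
\]
After a change on null sets, $f\geqslant1$ and $f^*>0$ everywhere. The function $u_{s,t}$ is a maximum of functions with labels in $Y$. It equals $u^+_s$ on $\overline\Lambda$ and $u^-_t$ on $\Ob\setminus\Lambda$. Hence $Y_{u_{s,t}}$ pushes $f\,dx$ forward to $f^*dy$, and different pairs $(s,t)$ give different solutions.
\end{proof}

By ordering two values of $s$ and two values of $t$ suitably, we also obtain two solutions whose difference is positive somewhere in $\Lambda$ and negative somewhere outside it. Thus the reflectors can cross.

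\section{An example with bounded source density and concluding remarks}

For the reflector, the sets $A_k$ are small compared with our bounds $F_k$, and so $f$ is not bounded. We now describe a configuration in which the two are comparable. This proves part 2 of Theorem \ref{main}.

\begin{example}
Let $M=\{x\in\R^3:x_3>-1\}$ and
\begin{equation}\label{affine}
G(x,y,z)=x\cdot y+z+x_3\,\chi(y_1,y_2)\big(z+h(y_1,y_2)\big).
\end{equation}
Here $\chi$ and $h$ are smooth and invariant under the eight symmetries of the square $[-1,1]^2$, with $0\leqslant\chi\leqslant1$ and
\[
\chi=1,\ \ h=(y_2-2)^7\ \text{ on }\{\tfrac12\}\times[2,3],\qquad \chi=0\ \text{ on }[\tfrac34,1]\times[2,3].
\]
\end{example}

Since $G_z=1+x_3\chi$, condition (G1) holds. Moreover $G=x\cdot P(y,z)+z$, where $(y,z)\mapsto(P,z)$ is a diffeomorphism of $\R^4$. This gives (G2). Notice that, where $\chi=1$, the function $\log G_z$ changes sign with $x_3$.

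We first work in one eighth of the final domains:
\begin{align*}
\Omega&=\{0<x_1<x_2<1,\ -\tfrac12<x_3<2^{18}\},\\
\Omega^*&=\{0<y_1<y_2,\ 2<y_2<4,\ |y_3|<1\}.
\end{align*}
Let $\A$ consist of the pairs $a=(i,j)\neq(0,0)$ of nonnegative integers, with root $o=(1,0)$. We call $j$ the row of $a$. For a small $\epsilon>0$, put
\[
y_a=(1-2^{-4j-1},\ 2+2^{-i-4j},\ 0),\qquad z_a=-2^{-7i-15j},\qquad\omega_a=\epsilon\,2^{-16i-31j/2}.
\]
The points $y_a$ are distinct and accumulate only on $\{y_2=2\}$. We have
\begin{equation}\label{ga}
g_a=x_1+2x_2+2^{-4j}\Big(2^{-i}x_2-\frac{x_1}2-2^{-7i-11j}\Big),\qquad\hat g_a=g_a+\zeta_a,
\end{equation}
where $\zeta_a=(1+x_3)\omega_a$ in row $0$ and $\zeta_a=\omega_a$ in the other rows.

On $\Ob$ we have $w_\infty=x_1+2x_2$. If $x_2>0$, then $g_{(0,j)}>w_\infty$ for large $j$. Hence $K=\Ob\cap\{x_1=x_2=0\}$. Since $\zeta_a\leqslant C\epsilon|z_a|$, condition (C1) holds for small $\epsilon$. Here and below, constants do not depend on $a$ or $\epsilon$.

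\subsection{The cells}

For $t,s>0$, let $\iota(t,s)$ be an integer $i\geqslant0$ maximizing $2^{-i}t-2^{-7i}s$. With $b=2-2^{-6}$, we have $\iota(t,s)=i$ when
\[
b\,2^{-6i}s<t<64\,b\,2^{-6i}s,
\]
where the upper restriction is dropped for $i=0$. In particular,
\begin{equation}\label{shift}
\iota(t,s)-2\leqslant\iota(t,2^{-11}s)\leqslant\iota(t,s).
\end{equation}
Define
\[
k_j(t)=\max_{i\geqslant0}\big(2^{-i}t-2^{-7i-11j}\big)=\int_{2^{-11j}}^\infty2^{-7\iota(t,s)}\,ds,\qquad d_j=k_{j+1}-k_j>0.
\]
Omitting the index $(0,0)$ has no effect for $t\leqslant1$. A change of variables and \eqref{shift} give $k_{j+1}\leqslant8k_j$ and $d_{j+1}\leqslant8d_j$.

The maximum of \eqref{ga} over row $j$ is at least the maximum over row $j+1$ exactly when
\[
x_1\leqslant X_j(x_2),\qquad X_j:=\tfrac{32}{15}\big(k_j-\tfrac1{16}k_{j+1}\big).
\]
The preceding inequalities yield
\[
k_0\leqslant X_0,\qquad X_j<2k_j,\qquad d_{j-1}\leqslant X_j-X_{j-1}\leqslant3d_{j-1}\quad(j\geqslant1).
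\]
Put $X_{-1}=0$ and $r_a=2^{-6i-11j}$. The sequence $X_j(t)$ increases to $2t$. Hence, up to a null set, $C_a$ is the brick
\begin{equation}\label{brick}
\{x\in\Omega:\ br_a<x_2<64\,br_a,\ \ X_{j-1}(x_2)<x_1<X_j(x_2)\},
\end{equation}
again with no upper restriction on $x_2$ if $i=0$. By the integral formula and \eqref{shift}, its thickness $X_j-X_{j-1}$ is comparable to $2^{-i}r_a$. For $j=0$ the upper bound uses $k_0\leqslant2^{-i}x_2$. Its length in the direction $x_2$ is at most $Cr_a$. For $i=0$ this follows from $2x_2-Cr_a\leqslant X_{j-1}(x_2)<x_1<x_2$.

Now fix $x_3$ and pass from $g_a$ to $\hat g_a$. The constant $2^{-7i-11j}$ in \eqref{ga} decreases by $2^{4j}\zeta_a$, a relative change of order at most $\epsilon$. The breakpoints in each row therefore keep their order, and the ends of the brick move by at most $C2^{i+4j}\omega_a$. Indices at bounded distance have comparable $\omega$. So by \eqref{shift}, over the brick the functions $X_{j-1}$ and $X_j$ move by at most
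\[
C2^{4j}\omega_a\leqslant C\epsilon\,2^{-i}r_a.
\]
For small $\epsilon$ the new functions $\hat X_j$ are thus still increasing in $j$, and $\hat C_a$ is the corresponding brick. Integrating in $x_3$, we get
\begin{equation}\label{Fa}
|C_a\setminus\hat C_a|\leqslant F_a:=C\,2^{4j}\omega_ar_a=C\epsilon\,2^{-22(i+j)-j/2}.
\end{equation}

\subsection{The density}

Define
\[
(i,j)^+=(i+1,j-1)\quad(j\geqslant1),\qquad(i,0)^+=(i-2,1)\quad(i\geqslant2).
\]
The first move preserves $i+j$ and the second lowers it by one. Every orbit therefore reaches the root.

\begin{lemma}\label{bounded}
For small $\epsilon$ and all $a\neq o$, we have $|A_a|\geqslant cF_a$ and $\Phi_a\leqslant CF_a$.
\end{lemma}

\begin{proof}
Let $a=(i,j)$ with $j\geqslant1$. By \eqref{brick}, the curve $x_1=X_{j-1}(x_2)$ separates $C_a$ from $C_{a'}$, where
\[
a'=(i+1,j-1)\ \text{ if }\ 40\leqslant\frac{x_2}{br_a}\leqslant56,\qquad
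a'=(i+2,j-1)\ \text{ if }\ 2\leqslant\frac{x_2}{br_a}\leqslant4.
\]
On these intervals $x_2<1$. Since the first index of $a'$ is positive, we also have $X_{j-1}<2k_{j-1}\leqslant x_2-c2^{-i}r_a$. So both the curve and its perturbation lie in $\Omega$. The maximizers in rows $j-1$ and $j$ do not change on these intervals, and hence
\[
\hat X_{j-1}-X_{j-1}=\tfrac{32}{15}\,2^{4(j-1)}(\zeta_{a'}-\zeta_a).
\]
Thus a region of area at least $c\,2^{4j}r_a|\zeta_a-\zeta_{a'}|$ passes from the index with the smaller $\zeta$ to the index with the larger one.

For a move of the first kind, $\omega_{a^+}=2^{-1/2}\omega_a$, and we take $-\frac12<x_3<0$. For a move of the second kind, $\omega_{a^+}=2^{33/2}\omega_a$, and we take $2^{17}<x_3<2^{18}$. In both cases $\{a,a^+\}$ is one of the pairs just considered, and $\zeta_a-\zeta_{a^+}\geqslant c\omega_a$. This gives $|A_a|\geqslant cF_a$.

If $j\geqslant2$, the indices whose orbit contains $(i,j)$ are $(i-m,j+m)$, $0\leqslant m\leqslant i$. By \eqref{Fa} they contribute $2^{-m/2}F_a$. If $j\leqslant1$, every such index $(i',j')$ has $i'+j'\geqslant i+j$, and the sum of \eqref{Fa} over all these indices is at most $CF_a$. Hence $\Phi_a\leqslant CF_a$.
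\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
By \eqref{Fa} and Lemma \ref{bounded}, we have a pinning configuration whose density satisfies $1\leqslant f\leqslant C$. Testing in the direction $(0,1,0)$ shows that a label tangent at a point of $K$ has $y_2\leqslant2$. Proposition \ref{pin} therefore applies with $U=\Omega^*$. It gives $f^*>0$ and a continuum of weak solutions $u$ that vanish on $K$.

Extend $f$, $f^*$, $u$ and $v=T^-u$ by the eight symmetries to the domains
\[
(-1,1)^2\times(-\tfrac12,2^{18})\qquad\text{and}\qquad\{2<\max(|y_1|,|y_2|)<4,\ |y_3|<1\}.
\]
If $0\leqslant x_1\leqslant x_2$ and $0\leqslant y_1\leqslant y_2$, then $y$ maximizes $x\cdot y$ within its orbit. As $\chi$, $h$ and $v$ are invariant, the identity $u=T^+v$ holds on the whole box. The push-forward condition holds on each of the eight pieces. So the extended functions are distinct weak solutions, and all of them vanish on the axis $x_1=x_2=0$.
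\end{proof}

\begin{remark}
Neither example comes from a defect of the generating function. In both, $x\mapsto G_y/G_z$ is injective, which is the dual twist condition of \cite{T}. For \eqref{refl}, this vector determines the direction from which light arrives at $y$. For \eqref{affine}, injectivity follows from $(G_y,G_z)=(x,1)\,D(P,z)$. Consequently, almost every $y\in\Omega^*$ is the label of a support at only one point. Our solutions therefore also satisfy the equation in the sense of Aleksandrov, with $f^*$ extended by zero. In addition, \eqref{affine} has $G_{xx}=0$, so it satisfies the weak Ma-Trudinger-Wang condition.
\end{remark}

\begin{remark}
If $G_z\equiv1$, condition (C2) forces $\omega_a>\omega_{a^+}$, which is incompatible with $\omega_a\to0$. The construction thus has no counterpart in optimal transport. It also needs infinitely many cells, so it does not apply to the finite targets of \cite{AG,GMT}.
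\end{remark}

\begin{remark}
Our target densities are positive and integrable, as in the existence theory, but we obtain no upper bound and no positive lower bound for them. The theorem makes no claim about data for which both densities are bounded above and below, or about the reflector \eqref{refl} with bounded $f$.
\end{remark}

\end{document}
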